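\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{sp}

\title{Greedy Layers for Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Blikstad's theorem [ICALP'21] that matroid intersection can be
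$(1-\eps)$-approximated deterministically with $O(n\sqrt{r\log r}/\eps)$ independence queries,
where $n$ is the number of elements and $r$ is the optimum. The proof covers every $\eps$, uses
only elementary properties of span, and gives the slightly better bound $O(n\sqrt r/\eps)$.
Its core is a one-page argument that alternating two greedy scans yields a
$(1-\eps)$-approximation in $O(n/\eps^2)$ queries. This simplifies the
$O(n\log r/\eps^2)$-query auction of Huang and Kobayashi [2026] and removes its logarithm.
Blikstad's exact bounds, $O(nr^{3/4}\log n)$ randomized and $O(nr^{5/6}\log n)$ deterministic,
then follow from the augmentation routine of BvdBMN [STOC'21], as they did originally.
\end{abstract}

\section{Introduction}

\textsf{\textbf{Matroid Intersection}} asks for a largest set that is independent in each of two
matroids $\cM_1=(V,\cI_1)$ and $\cM_2=(V,\cI_2)$. Bipartite matching is the best-known special
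case. We write $n=|V|$ and let $r$ be the size of an optimal solution. An algorithm sees the
matroids only through \emph{independence queries}, each of which tells whether one chosen set
belongs to one of the families $\cI_i$, and its cost is the number of queries. For $0<\eps<1$, a
\emph{$(1-\eps)$-approximation} is a set in $\cI_1\cap\cI_2$ with at least $(1-\eps)r$ elements.

\paragraph{Previous work.}
Edmonds \cite{Edm70} showed that polynomially many queries suffice, and Cunningham \cite{Cun86}
brought the number down to $O(nr^{1.5})$. Binary search reduces it to $\tO(nr)$, as shown by
Nguyen \cite{Ngu19} and by Chakrabarty-Lee-Sidford-Singla-Wong \cite{CLSSW19}, whose bound is
$O(nr\log r)$. The latter paper also introduced \emph{augmenting sets} and used them for a
subquadratic approximation algorithm. Blikstad-v.d.Brand-Mukhopadhyay-Nanongkai \cite{BBMN21}
added a fast routine for a single augmentation and obtained a subquadratic exact algorithm.
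Blikstad \cite{Bli21} was the first to beat $nr$ for all $r$. He extended the theory of augmenting
sets to obtain a $(1-\eps)$-approximation in $O(n\sqrt{r\log r}/\eps)$ queries, and deduced the
exact bounds in Theorem~\ref{thm:exact} below.

Later work concentrated on moderate $\eps$. Blikstad and Tu \cite{BT25} batched the auction
algorithms of \cite{FZ95,SI95} to get $O(n^2/(r\eps^2))$ queries, which becomes
$\tO(n/\eps+r/\eps^5)$ with Quanrud's randomized sparsification \cite{Qua24}. The work closest to
ours is the deterministic $O(n\log r/\eps^2)$-query auction of Huang and Kobayashi \cite{HK26}.
It draws on \cite{Fle03,ALT21}, and Terao \cite{Ter26} extended it to weights. Their auction
evicts cheapest elements of fundamental circuits, and their framework is analyzed through
minimum-price bases, the gross substitutes property and weight splitting. It gives the simplest
previous route to Blikstad's bound that we know of. The bound follows directly when
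$\eps\ge\sqrt{(\log r)/r}$, and for smaller $\eps$ one can continue with Cunningham's algorithm.

\paragraph{Our results.}
We reprove the approximation theorem of \cite{Bli21} from first principles, and save a factor
$\sqrt{\log r}$.

\begin{restatable}[Approximation algorithm]{theorem}{ThmApprox}\label{thm:approx}
For every $0<\eps<1$, a common independent set of size at least $(1-\eps)r$ can be computed
deterministically with $O(n\sqrt r/\eps)$ independence queries.
\end{restatable}

The exact bounds of \cite{Bli21} follow from the same lemmas.

\begin{restatable}[Exact algorithm]{theorem}{ThmExact}\label{thm:exact}
A largest common independent set can be computed by a randomized algorithm that makes
$O(nr^{3/4}\log n)$ independence queries with high probability, and by a deterministic algorithm
that makes $O(nr^{5/6}\log n)$ independence queries.
\end{restatable}

\begin{remark}
The proof of Theorem~\ref{thm:approx} assumes only the three textbook facts listed in
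Section~\ref{sec:prelim}. Theorem~\ref{thm:exact} uses one outside result, the
single-augmentation routine of \cite{BBMN21}, which is also a black box in \cite{Bli21}.
\end{remark}

\subsection{Technical Overview}

\paragraph{Approximation algorithm.}
A maximal common independent set is a $\frac12$-approximation because it spans every element in
one of the two matroids. We use $k$ maximal sets $S_1,\dots,S_k$ instead of one. The layer $S_j$
is chosen greedily, respecting the layers \emph{below} it in $\cM_1$ and the layers \emph{above}
it in $\cM_2$. The usual argument then gives $r\le|S|+|S_j|$ for their union $S$, and so
$|S|\ge(1-1/k)r$. We work towards such layers in two ways.
\begin{enumerate}
\item \emph{Growing and pruning} (Section~\ref{sec:grow}). We extend the layers greedily from the
bottom up, and then restore independence in $\cM_2$ greedily from the top down. The $\cM_2$-span
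of $S_j\cup\dots\cup S_k$ never shrinks. This one observation shows that $S$ stays independent in
$\cM_1$, that each layer receives at most $r$ insertions, and that a round costs $O(n)$ queries
on average. So within $k^2$ rounds there is one that inserts almost nothing, and $S$ was already
large when that round began.
\item \emph{Exchanging along a path} (Section~\ref{sec:path}). If $k>\sqrt r$, then $k^2$ rounds
are too many, and we add the last elements one by one. This is Cunningham's method with the binary
search of \cite{CLSSW19,Ngu19}, and we claim no new bound for it. We include a proof because two
span identities replace the usual lemmas on shortest paths in the exchange graph.
\end{enumerate}
The first procedure can be read as a batched form of the auction of \cite{HK26}, with the index of
a layer as a price, or as a label in the push-relabel method \cite{FM12}. Huang and Kobayashi
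store prices only on the current solution, and Terao \cite{Ter26} proves that such prices are
monotone by looking at the same spans as we do. Averaging over thresholds to certify the
approximation is taken from \cite{BT25}. Testing both matroids before an insertion, so that
progress is measured by $r$ and not by $n$, is the idea behind the three-layer refinement of
\cite{Bli21}. Our contribution is the formulation as two greedy scans and its direct analysis,
which needs no circuits, binary search or weighted matroid theory.

\paragraph{Exact algorithm.}
Here we follow \cite{BBMN21,Bli21}. With $k\approx r^{3/4}$ layers, the two procedures come within
$O(r^{1/4})$ elements of the optimum. The routine of \cite{BBMN21} supplies each missing element
for $\tO(n\sqrt r)$ queries.

\section{Preliminaries}\label{sec:prelim}

We abbreviate $X\cup\{e\}$ to $X+e$ and $X\setminus\{e\}$ to $X-e$. We assume $r\ge2$, since
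otherwise the greedy algorithm is optimal.

\subsection*{Matroids}

In a matroid $(V,\cI)$, the \emph{rank} $\rk(X)$ is the largest size of an independent subset of
$X$, and the \emph{span} of $X$ is $\spn(X)=\{e\in V:\rk(X+e)=\rk(X)\}$. If $X$ is independent,
one query decides whether $e\in\spn(X)$. Subscripts $1$ and $2$ refer to $\cM_1$ and $\cM_2$. We
use the following standard facts (see \cite[Chapter~1]{Oxl11}).
\begin{enumerate}[label=(F\arabic*)]
\item $\rk(\spn(X))=\rk(X)$. If $X'\subseteq\spn(X)$, then
$\spn(X'\cup Y)\subseteq\spn(X\cup Y)$ for every $Y$.
\item Let $X$ and $Y$ be disjoint with $X\cup Y\in\cI$. If $X'\subseteq\spn(X)$ is independent,
then so is $X'\cup Y$. (By (F1), no $y\in Y$ is spanned by $X'\cup(Y-y)$.)
\item Let $S\in\cI$ and $e\in\spn(S)$. There is a unique minimal set $C(e)\subseteq S$ that spans
$e$. If $f\in C(e)\subseteq X\subseteq S$, then $\spn(X-f+e)=\spn(X)$. (For $e\notin S$, the set
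$C(e)+e$ is the fundamental circuit of $e$.)
\end{enumerate}
Fact (F3) and the next lemma are needed only in Section~\ref{sec:path}.

\begin{lemma}[Binary search \cite{CLSSW19,Ngu19}]\label{lem:search}
Let $X\subseteq S\in\cI$ with $|S|\le r$, and let $e\in\spn(S)\setminus\spn(X)$. Then
$O(\log r)$ queries suffice to find an element of $C(e)\setminus X$.
\end{lemma}
\begin{proof}
Order $S\setminus X$ and search for the shortest prefix that spans $e$ together with $X$. The last
element of this prefix lies in $C(e)$.
\end{proof}

\subsection*{Layers}

\begin{definition}[Covered layer]
\emph{Layers} are disjoint, possibly empty, sets $S_1,\dots,S_k\subseteq V$. We write $S$ for
their union and $S_{\le j}$ for $S_1\cup\dots\cup S_j$, and define $S_{<j}$, $S_{\ge j}$ and
$S_{>j}$ likewise. Layer $j$ is \emph{covered} if
\[
  V=\spn_1(S_{\le j})\cup\spn_2(S_{\ge j}).
\]
\end{definition}

\begin{lemma}\label{lem:cover}
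If all $k$ layers are covered, then $|S|\ge\frac{k}{k+1}\,r\ge(1-1/k)r$.
\end{lemma}
\begin{proof}
A common independent set has at most $|S_{\le j}|$ elements in $\spn_1(S_{\le j})$ and at most
$|S_{\ge j}|$ elements in $\spn_2(S_{\ge j})$. Hence $r\le|S|+|S_j|$. Summing over $j$ gives
$kr\le(k+1)|S|$.
\end{proof}

A maximal common independent set is a single covered layer and costs $2n$ queries to find. Its
size $\bar r$ satisfies $r/2\le\bar r\le r$, and we use it to set parameters.

\section{Simplified Approximation Algorithm}\label{sec:approx}

\subsection{Growing and Pruning}\label{sec:grow}

Each round of Algorithm~\ref{alg:greedy} consists of two greedy scans, called \texttt{Grow} and
\texttt{Prune}.

\begin{algorithm}[ht]
\caption{$\texttt{GreedyLayers}(k)$}\label{alg:greedy}
\begin{algorithmic}[1]
\State $S_1,\dots,S_k\gets\emptyset$
\For{$k^2$ rounds}
  \For{$j=1,2,\dots,k$} \Comment{\texttt{Grow}}
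    \For{$e\in V$}
      \State \textbf{if} $e\notin\spn_1(S_{\le j})$ and $e\notin\spn_2(S_{\ge j})$
             \textbf{then} insert $e$ into $S_j$ \label{line:test}
    \EndFor
  \EndFor
  \For{$j=k,k-1,\dots,1$} \Comment{\texttt{Prune}}
    \State replace $S_j$ by a maximal subset $X\subseteq S_j$ with $X\cup S_{>j}\in\cI_2$
  \EndFor
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

After \texttt{Grow} has scanned layer $j$, that layer is covered, and further insertions keep it
covered. So \emph{all layers are covered at the end of each} \texttt{Grow}. Moreover, an element
that \texttt{Prune} deletes from $S_i$ is spanned in $\cM_2$ by what remains of $S_{\ge i}$, and
hence by what remains of $S_{\ge j}$ for every $j\le i$. Therefore
\begin{equation}\label{eq:mono}
  \text{for every $j$, the set $\spn_2(S_{\ge j})$ never shrinks.}\tag{$*$}
\end{equation}
The analysis consists of three consequences of \eqref{eq:mono}.

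\begin{lemma}\label{lem:indep}
While \texttt{Grow} scans layer $j$, we have $S_{\le j}\in\cI_1$ and $S_{\ge j}\in\cI_2$. Every
round ends with $S\in\cI_1\cap\cI_2$.
\end{lemma}

\begin{lemma}\label{lem:size}
$\texttt{GreedyLayers}(k)$ returns a set of size at least $(1-2/k)r$.
\end{lemma}

\begin{lemma}\label{lem:queries}
$\texttt{GreedyLayers}(k)$ can be carried out with at most $5nk^2$ queries.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
We have $S\in\cI_2$ initially and after each \texttt{Prune}. So $S_{\ge j}\in\cI_2$ when
\texttt{Grow} arrives at layer $j$. Insertions into $S_j$ preserve both $S_{\le j}\in\cI_1$ and
$S_{\ge j}\in\cI_2$, and \texttt{Prune} only deletes. It thus suffices to show that
$S_{\le j}\in\cI_1$ on arrival at layer $j$. We use induction on time, so $S_{<j}\in\cI_1$. In the
first round $S_j$ is still empty, and we are done.

In a later round, let $B_1,\dots,B_k$ be the layers at the end of the previous \texttt{Grow}. They
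are covered and their union is in $\cI_1$. An element inserted into a layer $S_i$ since then lies
outside $\spn_2(B_{\ge i})$ by \eqref{eq:mono}, and so it lies in $\spn_1(B_{\le i})$. On arrival
at layer $j$ we therefore have $S_{<j}\subseteq\spn_1(B_{<j})$ and $S_j\subseteq B_j$. Since
$B_{<j}\cup S_j\in\cI_1$, fact (F2) gives $S_{<j}\cup S_j\in\cI_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Each insertion into $S_j$ raises $\rk_2(S_{\ge j})$. This rank never drops, by \eqref{eq:mono},
and it is at most $r$ at the end, by Lemma~\ref{lem:indep}. So there are at most $kr$ insertions
in all, and one of the $k^2$ rounds makes at most $r/k$ of them. By Lemma~\ref{lem:cover}, the
\texttt{Grow} of that round ends with $|S|\ge(1-1/k)r$. Hence the round began with
$\rk_2(S)=|S|\ge(1-2/k)r$, and $\rk_2(S)$ never drops.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:queries}]
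By Lemma~\ref{lem:indep}, testing a pair $(e,j)$ in line~\ref{line:test} takes at most two
queries. A test has one of two outcomes.
\begin{itemize}
\item It finds $e\in\spn_2(S_{\ge j})$. By \eqref{eq:mono}, we can skip the pair $(e,j)$ from now
on. This happens at most $nk$ times in all.
\item Otherwise it finds $e\in\spn_1(S_{\le j})$ or inserts $e$ into $S_j$. Either way, we can
skip $e$ for the rest of this \texttt{Grow}. This happens at most $n$ times per round.
\end{itemize}
Each \texttt{Prune} takes at most $n$ queries. The total is at most $2(nk+nk^2)+nk^2\le5nk^2$.
\end{proof}

\begin{remark}
The bound of \cite{Bli21} follows already at this point. For $\eps\ge1/\sqrt{r\log r}$, the call
$\texttt{GreedyLayers}(\lceil2/\eps\rceil)$ makes $O(n/\eps^2)=O(n\sqrt{r\log r}/\eps)$ queries.
For smaller $\eps$ the bound exceeds $nr\log r$, so the earlier exact algorithm of
\cite{CLSSW19} meets it. The rest of this section removes that citation and the factor
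$\sqrt{\log r}$, and prepares for Theorem~\ref{thm:exact}.
\end{remark}

\subsection{Exchanging Along a Path}\label{sec:path}

When few elements are missing, it is cheaper to add them one at a time.

\begin{lemma}\label{lem:finish}
Given a common independent set $S$ of size $r-g$ and an integer $k\ge1$, the procedure
$\texttt{Finish}(S,k)$ returns a common independent set of size at least $(1-1/k)r$ after
$O((k+g)\,n\log r)$ queries.
\end{lemma}

\texttt{Finish} (Algorithm~\ref{alg:finish}) splits $S$ into a growing number $d$ of layers. Its
\emph{invariants} are that $S\in\cI_1\cap\cI_2$, that layers $1,\dots,d-1$ are covered, and that
\eqref{eq:mono} holds. The sets $C_1(e)$ and $C_2(e)$ of (F3) are taken with respect to the
current $S$. If layer $j$ is covered, then $C_1(e)$ is defined and contained in $S_{\le j}$ for
every $e\notin\spn_2(S_{\ge j})$.

\begin{definition}[Substitute]
Let $f\in S_j$ with $j<d$. A \emph{substitute} for $f$ is an element $e\notin\spn_2(S_{\ge j})$
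with $f\in C_1(e)$.
\end{definition}

\begin{algorithm}[ht]
\caption{$\texttt{Finish}(S,k)$}\label{alg:finish}
\begin{algorithmic}[1]
\State $d\gets1$, \ $S_1\gets S$
\While{$d\le k$}
  \For{$j=1,2,\dots,d-1$} \Comment{\texttt{Lift}}
    \State move all elements of $S_j$ that have no substitute to $S_{j+1}$
  \EndFor
  \If{layer $d$ is covered}
    \State $d\gets d+1$, \ $S_d\gets\emptyset$
  \Else
    \State enlarge $S$ by Lemma~\ref{lem:exchange}
  \EndIf
\EndWhile
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:lift}
\texttt{Lift} keeps the invariants, and afterwards every element of $S_{<d}$ has a substitute.
\end{lemma}
\begin{proof}
Among the sets $S_{\le i}$ and $S_{\ge i}$, step $j$ changes only $S_{\ge j+1}$ and $S_{\le j}$.
The first grows. The second retains $C_1(e)$ for every $e\notin\spn_2(S_{\ge j})$, so layer $j$
stays covered. Later steps change none of $S$, $S_j$ and $S_{\ge j}$, so the elements left in
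$S_j$ keep their substitutes.
\end{proof}

\begin{lemma}\label{lem:exchange}
If layer $d$ is not covered after \texttt{Lift}, then $|S|$ can be increased by one while keeping
the invariants. Given a substitute for each element of $S_{<d}$, this takes $O(n\log r)$ queries.
\end{lemma}
\begin{proof}
We choose elements $e_d,\dots,e_1$ with
\begin{equation}\label{eq:free}
  e_j\notin\spn_1(S_{<j})\cup\spn_2(S_{\ge j}).
\end{equation}
Since layer $d$ is not covered, a scan of $V$ finds some $e_d\notin\spn_1(S)\cup\spn_2(S_d)$.
Suppose $e_{j+1}$ has been chosen. As layer $j$ is covered, \eqref{eq:free} gives
$e_{j+1}\in\spn_2(S_{\ge j})\setminus\spn_2(S_{>j})$. So Lemma~\ref{lem:search} finds some
$f_j\in C_2(e_{j+1})\cap S_j$. Let $e_j$ be a substitute for $f_j$. It satisfies \eqref{eq:free},
because $C_1(e_j)$ contains $f_j\notin S_{<j}$. The $f_j$ are distinct elements of $S$, so we make
at most $r$ binary searches. For all $j<d$ we now have
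\[
  f_j\in C_1(e_j)\subseteq S_{\le j}
  \qquad\text{and}\qquad
  f_j\in C_2(e_{j+1})\subseteq S_{\ge j}.
\]

The new layers are $S'_d=S_d+e_d$ and $S'_j=S_j-f_j+e_j$ for $j<d$. By induction upwards from
$S'_{\le0}=\emptyset$, and downwards from $S'_{\ge d}=S_{\ge d}+e_d$, we get for all $1\le j<d$
\begin{align}
  \spn_1(S'_{\le j})&=\spn_1(S_{\le j}-f_j+e_j)=\spn_1(S_{\le j}),\label{eq:up}\\
  \spn_2(S'_{\ge j})&=\spn_2(S_{\ge j}-f_j+e_{j+1}+e_j)=\spn_2(S_{\ge j}+e_j).\label{eq:down}
\end{align}
In each line the first equality comes from the induction hypothesis and the second from (F3), both
combined with (F1). Consequently
\[
  \rk_1(S')=\rk_1(S+e_d)=|S|+1
  \qquad\text{and}\qquad
  \rk_2(S')=\rk_2(S+e_1)=|S|+1.
\]
The sizes of the new layers sum to at most $|S|+1$. So these layers are disjoint, and $S'$ is a
common independent set of size $|S|+1$. By \eqref{eq:up} and \eqref{eq:down}, layers
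$1,\dots,d-1$ stay covered and \eqref{eq:mono} is kept.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
Every iteration increases $d$ or $|S|$, so there are at most $k+g$ iterations. At the end,
$S_{k+1}$ is empty and layers $1,\dots,k$ are covered. Lemma~\ref{lem:cover} gives the size bound.

It remains to implement \texttt{Lift}. We grow a set $P\subseteq S$ that equals $S_{<j}$ at the
start of step $j$. In step $j$ we test each $e\in V$, with the same two outcomes as in
Lemma~\ref{lem:queries}.
\begin{itemize}
\item If $e\in\spn_2(S_{\ge j})$, we skip the pair $(e,j)$ from now on, by \eqref{eq:mono}. This
costs at most $nk$ queries over the whole run.
\item Otherwise, as long as $e\notin\spn_1(P)$, we find some $f\in C_1(e)\setminus P\subseteq S_j$
by Lemma~\ref{lem:search}, add it to $P$, and record $e$ as its substitute. Then
$C_1(e)\subseteq P$, so we skip $e$ for the rest of this \texttt{Lift}. Each element of $S$ enters
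$P$ at most once, so this costs $O(n+r\log r)$ queries per iteration.
\end{itemize}
After step $j$ has gone through $V$, the elements of $S_j$ without a substitute are exactly those
outside $P$. Moving them leaves $P=S_{\le j}$, as step $j+1$ requires. Finally, checking layer $d$
takes at most $2n$ queries per iteration, and Lemma~\ref{lem:exchange} takes $O(n\log r)$.
\end{proof}

\subsection{Hybrid Algorithm}

We now run the two procedures one after the other.

\begin{lemma}\label{lem:hybrid}
For every integer $k\ge1$, a common independent set of size at least $(1-1/k)r$ can be computed
deterministically with $O((r^{2/3}+k)\,n\log r)$ queries.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:indep}--\ref{lem:queries}, $\texttt{GreedyLayers}(\lceil\bar r^{1/3}\rceil)$
makes $O(nr^{2/3})$ queries and returns a common independent set $S$ of size $r-O(r^{2/3})$. Run
$\texttt{Finish}(S,k)$ and apply Lemma~\ref{lem:finish}.
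\end{proof}

\ThmApprox*
\begin{proof}
Let $k=\lceil2/\eps\rceil$. If $k\le\sqrt{\bar r}$, run $\texttt{GreedyLayers}(k)$, which makes at
most $5nk^2\le5nk\sqrt r$ queries. Otherwise $r=O(k\sqrt r)$, and we use Lemma~\ref{lem:hybrid}.
Its cost is $O(nk\sqrt r)$ too, because $r^{2/3}\log r=O(r)$ and $\log r=O(\sqrt r)$. In both
cases the output has size at least $(1-2/k)r\ge(1-\eps)r$.
\end{proof}

\section{Exact Matroid Intersection}\label{sec:exact}

For the last few elements we use the following published result. ``With high probability'' means
with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance.

\begin{theorem}[{\cite[Theorems~3.1 and~3.2]{BBMN21}}]\label{thm:augment}
Given $S\in\cI_1\cap\cI_2$, one can find a common independent set of size $|S|+1$, or conclude
that $|S|=r$,
\begin{enumerate}[(i)]
\item by a Las Vegas algorithm that makes $O(n\sqrt r\log n)$ queries with high probability, or
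\item by a deterministic algorithm that makes $O(nr^{2/3}\log r)$ queries.
\end{enumerate}
\end{theorem}

\ThmExact*
\begin{proof}
Apply Lemma~\ref{lem:hybrid} with a parameter $k$, and then call Theorem~\ref{thm:augment} until
it reports $|S|=r$. There are at most $r/k+1$ calls.
\begin{description}
\item[Randomized.] Take $k=\lceil\bar r^{3/4}\rceil$. Lemma~\ref{lem:hybrid} costs
$O(nr^{3/4}\log r)$ queries. By a union bound, the $O(r^{1/4})$ calls to (i) together cost
$O(nr^{3/4}\log n)$ queries with high probability.
\item[Deterministic.] Take $k=\lceil\bar r^{5/6}\rceil$. Lemma~\ref{lem:hybrid} costs
$O(nr^{5/6}\log r)$ queries, and so do the $O(r^{1/6})$ calls to (ii).\qedhere
\end{description}
\end{proof}

\end{document}
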